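\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{Not every graph is determined by its high-ordered spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high-ordered spectrum of a graph is the sequence of the spectra of its $k$-power hypergraphs, for all $k\geq2$. It is known to separate many cospectral graphs, and L.~Chen, L.~Sun and C.~Bu asked whether two non-isomorphic graphs can share it. We show that they can. For every $c$ there are arbitrarily large families of non-isomorphic $c$-connected bipartite graphs with the same high-ordered spectrum, for the adjacency, Laplacian and signless Laplacian tensors at once. For the adjacency tensor there are also examples among forests of maximum degree at most $3$. The proofs combine a count of closed walks with the pigeonhole principle.
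\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph and $k\geq2$. The \emph{$k$-power hypergraph} $G^{(k)}$ is obtained by adding $k-2$ new vertices, called \emph{core vertices}, to each edge of $G$. The spectrum of its adjacency tensor \cite{CD}, with algebraic multiplicities, is the \emph{$k$-ordered spectrum} of $G$; for $k=2$ this is the usual spectrum. Two graphs are \emph{high-ordered cospectral} if they have the same $k$-ordered spectrum for every $k\geq2$. A graph is \emph{determined by its high-ordered spectrum} (DHS) if it is isomorphic to every graph high-ordered cospectral with it.

Chen, Sun and Bu \cite{CSB} introduced these notions as a way around the failure of the usual spectrum to determine graphs \cite{vDH}. The invariant is much finer than the usual spectrum: for $k\geq4$, a number $\lambda$ is an eigenvalue of $G^{(k)}$ exactly when $\lambda^k$ is the square of an eigenvalue of a signed subgraph of $G$ \cite{CDB1}. It is proved in \cite{CSB} that the connected graphs of spectral radius at most $2$ are DHS, and that infinitely many of Schwenk's pairs of cospectral trees are separated. Fan, Yang and Zheng \cite{FYZ} obtained results of both kinds for unicyclic graphs, and Liu, Chen and Bu \cite{LCB} studied the Laplacian and signless Laplacian versions.

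Chen, Sun and Bu found no graph which is not DHS. They raised the problem of the existence and construction of non-isomorphic high-ordered cospectral graphs, and conjectured that there is no such pair of trees \cite[Section~5]{CSB}. The survey \cite{SB} records as a conjecture the statement that all graphs are DHS. As far as we know, no example has been published, connected or not.

In this paper we solve the existence problem and so disprove the statement for all graphs. We construct arbitrarily large families of non-isomorphic high-ordered cospectral graphs, of any prescribed connectivity (theorem \ref{main}). These graphs are not separated by the Laplacian or signless Laplacian tensors either, nor by the list of the spectra of all their induced subgraphs. The construction also gives an analogue of Schwenk's theorem \cite{Sch}: for large $\kappa$, almost no $K_\kappa$-minor-free graph is DHS. We do not decide the conjecture on trees, but we show that it fails for forests (theorem \ref{forests}).

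Section \ref{basic} reduces the problem to the spectra of random signed subgraphs, by counting closed walks. Section \ref{connected} contains the main construction and section \ref{sec_forests} deals with forests. One computation is postponed to the appendix.

We use the following notation. The degree of a vertex $v$ is $\delta(v)$ and the characteristic polynomial of $G$ is $Q_G(X)$. The coalescence $G\cdot H$ of two rooted graphs is obtained from their disjoint union by identifying the roots. For a tensor $\cT$ of order $k$ and dimension $\nu$, the characteristic polynomial $Q_\cT(X)$ is the resultant of the $\nu$ forms
$$Xz_u^{k-1}-\sum_{u_2,\dots,u_k}\cT_{uu_2\dots u_k}z_{u_2}\cdots z_{u_k},\qquad 1\leq u\leq\nu .$$
It is monic of degree $\nu(k-1)^{\nu-1}$, and its roots form the spectrum of $\cT$. The sum of their $d$-th powers is $S_d(\cT)$. The adjacency tensor $\cA_k(G)$ has the entry $1/(k-1)!$ at each ordering of a hyperedge of $G^{(k)}$, and $0$ elsewhere. The diagonal tensor of the degrees of $G^{(k)}$ is $\cD_k(G)$.

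Finally, $G$ and $H$ are \emph{totally cospectral} if $a\cD_k(G)+b\cA_k(G)$ and $a\cD_k(H)+b\cA_k(H)$ have the same characteristic polynomial for all $k\geq2$ and all $a,b\in\mathbb{C}$. The choices $(a,b)=(0,1)$, $(1,-1)$ and $(1,1)$ give the adjacency, Laplacian and signless Laplacian tensors.

\section{Basic results}\label{basic}

\subsection{Counting the parity-closed walks}

A closed walk of length $\ell\geq1$ is a sequence $W=(v_1,\dots,v_\ell)$ of vertices, cyclically consecutive ones being adjacent. It covers a connected subgraph, whose numbers of vertices and edges are denoted by $v(W)$ and $e(W)$. We sort closed walks according to this subgraph, as in \cite{CR,BJ}. Following \cite{CDB2}, $W$ is \emph{parity-closed} if it uses each edge an even number of times. With indeterminates $s,t$ and $y=(y_0,y_1,\dots)$, we set
$$P_\ell(G;s,t,y)=\sum_{W}s^{v(W)}\,t^{e(W)}\prod_{i=1}^{\ell}y_{\delta(v_i)},$$
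where $W$ runs over the parity-closed walks of length $\ell$ in $G$.

A \emph{weighting} $\omega$ of $G$ gives each vertex a value in $\{0,1\}$ and each edge a value in $\{-1,0,1\}$. Let $A_\omega$ be the symmetric matrix whose $(u,v)$ entry is $\omega(u)\omega(uv)\omega(v)$ if $uv$ is an edge, and $0$ otherwise. With indeterminates $x_0,x_1,\dots$, we set
$$\Theta_{G,\omega}=\det\big(\diag(x_{\delta(v)})-A_\omega\big).$$
Here the degrees are those of $G$; they do not depend on $\omega$.

In a \emph{random weighting} with parameters $(s,t_+,t_-)$ all the values are independent. A vertex has the value $1$ with probability $s$, and an edge has the values $1$ and $-1$ with probabilities $t_+$ and $t_-$. We write $G\approx H$ if, for every choice of the parameters, the random polynomials $\Theta_{G,\omega}$ and $\Theta_{H,\omega}$ have the same law.

\begin{proposition}\label{walks}
If $G\approx H$, then:\\
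i) $G$ and $H$ have the same degree sequence;\\
ii) $\det(\diag(x_{\delta(v)})-A)$, where $A$ is the adjacency matrix, is the same for $G$ and $H$;\\
iii) $P_\ell(G;s,t,y)=P_\ell(H;s,t,y)$ for all $\ell\geq1$.
\end{proposition}

\begin{proof}
For i) take $s=0$, and for ii) take $s=t_+=1$.

For iii), give the $y_j$ non-zero real values and let $Y=\diag(y_{\delta(v)})$. The polynomial $\det(XI-YA_\omega)$ is $\det Y$ times the value of $\Theta_{G,\omega}$ at $x_j=X/y_j$. By i), $\det Y$ is the same for both graphs. Hence $\tr(YA_\omega)^\ell$ has the same law for both graphs.

Now take $t_+=t_-=t/2$ and expand this trace as a sum over closed walks. A walk which uses some edge an odd number of times has expected contribution $0$. A parity-closed walk has expected contribution $s^{v(W)}t^{e(W)}\prod_iy_{\delta(v_i)}$. So the expectation of the trace is $P_\ell$. The two polynomials therefore agree on a set with non-empty interior, and they are equal.
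\end{proof}

The use of random signs to select the parity-closed walks is due to Chen, van Dam and Bu \cite{CDB2}.

\subsection{Known results}

A multidigraph $D$, taken without its isolated vertices, is \emph{Eulerian} if it is connected and each vertex $u$ has indegree equal to its outdegree $\delta^+(u)$. The number $\tau(D)$ of its spanning trees directed towards a given vertex is then independent of that vertex. Let $b(D)$ be the product of the factorials of the multiplicities of the arcs.

\begin{theorem}[BEST theorem, see \cite{CDB2}]\label{best}
Let $D$ be an Eulerian multidigraph with $\ell$ arcs. The number of closed walks whose multiset of arcs is that of $D$ is
$$\frac{\ell\,\tau(D)}{b(D)}\prod_{u\in V(D)}(\delta^+(u)-1)!\,.$$
\end{theorem}

Let $\cT$ be a tensor of order $k$ and dimension $\nu$. Consider the lists $f=(u_1\alpha_1,\dots,u_d\alpha_d)$ with $1\leq u_1\leq\dots\leq u_d\leq\nu$ and $\alpha_j\in\{1,\dots,\nu\}^{k-1}$. Let $D_f$ be the multidigraph which has, for each $j$, one arc from $u_j$ to each of the $k-1$ terms of $\alpha_j$. Let $\cT_f=\prod_j\cT_{u_j\alpha_j}$. The next statement is the trace formula of Shao, Qi and Hu, with its closed walks counted by theorem \ref{best}. That the traces are the power sums of the eigenvalues is proved in \cite{HHLQ}.

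\begin{theorem}[\cite{SQH,HHLQ}]\label{trace}
For $d\geq1$,
$$S_d(\cT)=d\,(k-1)^{\nu}\sum_{f:\ D_f\ \mathrm{Eulerian}}\frac{\tau(D_f)\,\cT_f}{\prod_{u\in V(D_f)}\delta^+(u)}.$$
\end{theorem}

\begin{theorem}[{\cite[Chapter 3]{CLO}}]\label{res}
The resultant of $\nu$ forms of degree $k-1$ in $\nu$ variables is homogeneous of degree $(k-1)^{\nu-1}$ in the coefficients of each form.
\end{theorem}

\begin{theorem}[\cite{CDS}]\label{bridge}
If $G$ consists of two disjoint graphs $G_1,G_2$ and an edge $u_1u_2$ with $u_i\in V(G_i)$, then $Q_G=Q_{G_1}Q_{G_2}-Q_{G_1-u_1}Q_{G_2-u_2}$.
\end{theorem}

The last result is needed only for corollary \ref{minor}. It is the appearance theorem of McDiarmid, Steger and Welsh for small addable classes. The class of $K_\kappa$-minor-free graphs is addable because $K_\kappa$ is $2$-connected, and it is small by \cite{NSTW}.

\begin{theorem}[\cite{MSW,NSTW}]\label{appear}
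Let $\kappa\geq3$ and let $G$ be a connected rooted graph with no $K_\kappa$ minor. All but an exponentially small proportion of the $K_\kappa$-minor-free graphs on $\{1,\dots,n\}$ contain an induced copy of $G$ which is joined to the rest of the graph by exactly one edge, this edge being incident with the root.
\end{theorem}

\subsection{The spectral moments of a power hypergraph: weighted version}

When all the $y_j$ are equal to $1$, the following formula is due to Chen, van Dam and Bu \cite{CDB2}. The weights allow us to treat the degree tensor too.

\begin{theorem}\label{moments}
Let $k\geq3$, let $\nu$ be the number of vertices of $G^{(k)}$, and let $y_0,y_1,\dots\in\mathbb{C}$. Let $\cT$ be obtained from $\cA_k(G)$ by multiplying each entry with first index $u$ by $y_{\delta(u)}$, core vertices having degree $1$. Then $S_d(\cT)=0$ if $k$ does not divide $d$, and for $\ell\geq1$
$$S_{k\ell}(\cT)=(k-1)^{\nu}\,y_1^{(k-2)\ell}\,P_{2\ell}(G;s_k,t_k,y),\qquad s_k=\frac{k}{2(k-1)},\quad t_k=\frac{2k^{k-3}}{(k-1)^{k-2}}.$$
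\end{theorem}

The proof follows that of \cite{CDB2} and is written out in appendix \ref{annex}.

\begin{cor}\label{reduction}
i) Let $G$ and $H$ have the same numbers of vertices and of edges. If $P_\ell(G;s,t,\mathbf{1})=P_\ell(H;s,t,\mathbf{1})$ for all $\ell$, where $\mathbf{1}=(1,1,\dots)$, then $G$ and $H$ have the same $k$-ordered spectrum for all $k\geq3$.\\
ii) If $G\approx H$, then $G$ and $H$ are totally cospectral.
\end{cor}

\begin{proof}
A monic polynomial of given degree is determined by the power sums of its roots, so i) follows from theorem \ref{moments}.

For ii) with $k=2$ and $b\neq0$, put $x_j=(X-aj)/b$ in proposition \ref{walks} ii). For $k=2$ and $b=0$, use proposition \ref{walks} i).

Let $k\geq3$. Fix a complex number $X$ which is not of the form $aj$ with $j$ an integer, and define $\cT$ as in theorem \ref{moments} with $y_j=b/(X-aj)$. Dividing the form of index $u$ by $X-a\delta(u)$, we get from theorem \ref{res}
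$$Q_{a\cD_k(G)+b\cA_k(G)}(X)=Q_\cT(1)\prod_{u\in V(G^{(k)})}\big(X-a\delta(u)\big)^{(k-1)^{\nu-1}}.$$
By proposition \ref{walks} i), $\nu$ and the product are the same for $G$ and $H$. By proposition \ref{walks} iii) and theorem \ref{moments}, so is $Q_\cT$. The two characteristic polynomials thus agree at infinitely many points.
\end{proof}

\section{A highly connected graph need not be determined by its high-ordered spectrum}\label{connected}

By corollary \ref{reduction} it is enough to find non-isomorphic graphs with $G\approx H$. We attach many different gadgets to a fixed frame, and the proof rests on two points:
\begin{itemize}
\item the symmetries of the frame induce only even permutations of the points of attachment, so an odd rearrangement of the gadgets changes the graph;
\item under any weighting, two of the gadgets have the same effect on the determinant, so the parity of the rearrangement cannot be detected.
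\end{itemize}
A frame which admits only even permutations, with a transposition used to correct the parity, appears in Ivanov's construction of graphs with many common vertex-deleted subgraphs \cite{Iv}. That an independent set affects the spectrum only through a Gram matrix is a classical source of cospectral graphs \cite{GM}. Here we count Gram matrices, which forces a coincidence under every deletion and every signing.

\subsection{The gadgets and the frame}

Fix integers $c\geq2$ and $h\geq1$. Choose $r$ so large that $p=c+r+1$ and $q=\binom r3$ satisfy $q-1>p^2$. Let $C$ and $R$ be disjoint sets with $c$ and $r$ elements.

For $m\geq q$, a \emph{gadget} is a multiset of $m$ three-element subsets of $R$ in which every three-element subset occurs at least once. There are $\binom{m-1}{q-1}$ gadgets, and this is a polynomial in $m$ of degree $q-1>p^2$. So we can fix $m$ such that
$$\binom{m-1}{q-1}\geq r!\,hN,\qquad\text{where } N=(2m+1)^{p^2}+1 .$$
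Let $n=hN$. An orbit of $\Sym(R)$ contains at most $r!$ gadgets, so we can choose gadgets $B_1,\dots,B_n$ in pairwise distinct orbits. Note that $m$ and $n$ are both larger than $p$.

Split $I=\{1,\dots,n\}$ into $h$ sets $I_1,\dots,I_h$ of size $N$, and let
$$\Sigma=\Sym(I_1)\times\dots\times\Sym(I_h),\qquad \Lambda=\Alt(I_1)\times\dots\times\Alt(I_h).$$
These are groups of permutations of $I$, and $\Lambda$ has index $2^h$ in $\Sigma$.

The \emph{frame} $\Gamma$ has two kinds of vertices:
\begin{itemize}
\item the \emph{points}, which are the elements of the disjoint union of $C$, $R$ and $I$, together with one vertex $u_\pi$ for each $\pi\in\Lambda$;
\item the \emph{links} $w_{\pi,i,j}$, for $\pi\in\Lambda$, $i\in I$ and $1\leq j\leq\pi(i)$.
\end{itemize}
The neighbourhood of $w_{\pi,i,j}$ is $\{u_\pi,i\}\cup C$, and there are no other edges. Each $\gamma\in\Lambda$ extends to an automorphism $\hat\gamma$ of $\Gamma$ which fixes $C\cup R$ pointwise:
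$$\hat\gamma(i)=\gamma(i),\qquad \hat\gamma(u_\pi)=u_{\pi\gamma^{-1}},\qquad \hat\gamma(w_{\pi,i,j})=w_{\pi\gamma^{-1},\gamma(i),j}.$$

For $\sigma\in\Sigma$, the graph $G_\sigma$ is obtained from $\Gamma$ as follows. For each $i\in I$ and each of the $m$ members $T$ of $B_{\sigma(i)}$, we add a new vertex with neighbourhood $\{i\}\cup C\cup T$. We call it a \emph{gadget vertex at $i$}. All the graphs $G_\sigma$ are rooted at the same vertex of $C$.

\subsection{Connectivity and isomorphisms}

\begin{proposition}\label{conn}
The graph $G_\sigma$ is bipartite and $c$-connected.
\end{proposition}

\begin{proof}
Each edge joins a point to a non-point. Each point has at least $\min(m,n)>c$ neighbours. Delete fewer than $c$ vertices. Some vertex of $C$ remains, and it is adjacent to all the remaining non-points. Each remaining point is still adjacent to a non-point. So the remaining graph is connected.
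\end{proof}

\begin{proposition}\label{noniso}
If $G_\sigma$ and $G_{\sigma'}$ are isomorphic, then $\sigma\Lambda=\sigma'\Lambda$.
\end{proposition}

\begin{proof}
Let $\varphi:G_\sigma\to G_{\sigma'}$ be an isomorphism. Both graphs are connected and bipartite. They have $c+r+n+|\Lambda|$ points, which is less than their number $mn+|\Lambda|n(n+1)/2$ of non-points. So $\varphi$ maps points to points. Links have degree $c+2$ and gadget vertices have degree $c+4$, so $\varphi$ preserves these two classes too.

The elements of $C$ are the only points adjacent to all the non-points. Among the other points, the $u_\pi$ are adjacent only to links, the elements of $R$ only to gadget vertices, and the elements of $I$ to vertices of both classes. Hence $\varphi$ induces permutations $\gamma$ of $I$ and $\rho$ of $R$, and $\varphi(u_{\mathrm{id}})=u_\pi$ for some $\pi\in\Lambda$.

The vertices $u_{\mathrm{id}}$ and $i$ have exactly $i$ common neighbours, and their images have $\pi(\gamma(i))$. So $\gamma=\pi^{-1}\in\Lambda$. Finally, $\varphi$ maps the gadget vertices at $i$ onto the gadget vertices at $\gamma(i)$, whence $\rho(B_{\sigma(i)})=B_{\sigma'(\gamma(i))}$. The gadgets $B_1,\dots,B_n$ lie in distinct orbits, so $\sigma=\sigma'\gamma$.
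\end{proof}

\subsection{Key theorem}

\begin{lemma}\label{parity}
Let $\cZ$ be a set with fewer than $N$ elements, and let $\Phi$ be a function defined on the maps $Z:I\to\cZ$. If $\Phi(Z\circ\gamma)=\Phi(Z)$ for all $Z$ and all $\gamma\in\Lambda$, then $\Phi(Z\circ\sigma)=\Phi(Z)$ for all $Z$ and all $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
As $|I_j|>|\cZ|$, there is a transposition $\theta_j$ of $I_j$ with $Z\circ\theta_j=Z$. Let $\theta$ be the product of the $\theta_j$ over those $j$ for which $\sigma$ is odd on $I_j$. Then $\theta\sigma\in\Lambda$ and $Z\circ\sigma=Z\circ(\theta\sigma)$.
\end{proof}

\begin{theorem}\label{key}
For every rooted graph $H$ and all $\sigma,\sigma'\in\Sigma$ we have $G_\sigma\cdot H\approx G_{\sigma'}\cdot H$. In particular $G_\sigma\approx G_{\sigma'}$.
\end{theorem}

\begin{proof}
Fix the parameters $(s,t_+,t_-)$. Let $G=G_\sigma\cdot H$ and $\Gamma'=\Gamma\cdot H$, so that $\Gamma'$ is $G$ without its gadget vertices. We extend each $\hat\gamma$ to $\Gamma'$ by the identity on $H$.

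Let $\Delta=\diag(x_{\delta(v)})_{v\in V(\Gamma')}$, the degrees being taken in $G$. The gadget vertices add $m$ to the degree of each element of $I$ and $mn$ to that of each element of $C$. To the degree of an element of $R$ they add the number of members of $B_1,\dots,B_n$ which contain it. So $\Delta$ does not depend on $\sigma$ and is invariant under each $\hat\gamma$.

\medskip
\emph{Eliminating the gadget vertices.}
Let $\cZ$ be the set of the integer matrices with entries in $[-m,m]$ whose rows and columns are indexed by $\{*\}\cup C\cup R$, where $*$ is a new symbol. Then $|\cZ|=(2m+1)^{p^2}<N$. For $M\in\cZ$ and $i\in I$, let $M^{[i]}$ be the matrix indexed by $V(\Gamma')$ which is obtained by reading $*$ as $i$ and filling the other rows and columns with zeros.

Let $\omega$ be a weighting of $G$, let $\omega_0$ be its restriction to $\Gamma'$, and let $\Omega=\diag(\omega_0(v))_{v\in V(\Gamma')}$. To a gadget vertex $g$ at $i$ we associate a column vector $z_g$ indexed by $\{*\}\cup C\cup R$. Reading $*$ as $i$, its entry at $v$ is $\omega(g)\omega(gv)$ if $v$ is adjacent to $g$, and $0$ otherwise. We set
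$$Z_i=\sum_{g\text{ at }i}z_gz_g^{\top}.$$
This sum has $m$ terms, each with entries in $\{-1,0,1\}$, so $Z_i\in\cZ$.

The gadget vertices are pairwise non-adjacent and have degree $c+4$. So their block in the matrix defining $\Theta_{G,\omega}$ is $x_{c+4}$ times the identity. Taking the Schur complement of this block gives
\begin{equation}\label{schur}
\Theta_{G,\omega}=x_{c+4}^{mn}\,\det\Big(\Delta-A_{\omega_0}-\frac{1}{x_{c+4}}\,\Omega\Big(\sum_{i\in I}Z_i^{[i]}\Big)\Omega\Big).
\end{equation}
The right-hand side makes sense for every weighting $\omega_0$ of $\Gamma'$ and every map $Z:i\mapsto Z_i$ from $I$ to $\cZ$. We denote it by $f(\omega_0,Z)$. The function $f$ does not depend on $\sigma$.

\medskip
\emph{Using the symmetry of the frame.}
For a fixed map $Z$, let $\Phi(Z)$ be the law of $f(\omega_0,Z)$ when $\omega_0$ is a random weighting of $\Gamma'$. Let $\gamma\in\Lambda$. The $(u,v)$ entry of the matrix in (\ref{schur}) for the pair $(\omega_0\circ\hat\gamma,Z\circ\gamma)$ is the $(\hat\gamma(u),\hat\gamma(v))$ entry of the matrix for the pair $(\omega_0,Z)$. Hence
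$$f(\omega_0\circ\hat\gamma,Z\circ\gamma)=f(\omega_0,Z).$$
Since $\omega_0\circ\hat\gamma$ has the same law as $\omega_0$, we get $\Phi(Z\circ\gamma)=\Phi(Z)$. By lemma \ref{parity}, $\Phi$ is invariant under the whole group $\Sigma$.

\medskip
\emph{Averaging over the gadgets.}
Let $\omega$ be a random weighting of $G$. The variables $\omega_0,Z_1,\dots,Z_n$ depend on disjoint sets of vertices and edges, so they are independent. The law of $Z_i$ depends only on the gadget $B_{\sigma(i)}$; call it $\mu_{\sigma(i)}$. Let $U:I\to\cZ$ be a random map whose values are independent, with laws $\mu_1,\dots,\mu_n$. Then $Z$ has the law of $U\circ\sigma$. So the law of $\Theta_{G,\omega}$ is the mixture
$$\mathbb{E}\,\Phi(U\circ\sigma)=\mathbb{E}\,\Phi(U),$$
which does not depend on $\sigma$. The last assertion is the case $H=K_1$.
\end{proof}

The main result follows.

\begin{theorem}\label{main}
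For all $c\geq2$ and $h\geq1$ there are $2^h$ pairwise non-isomorphic $c$-connected bipartite graphs which are pairwise totally cospectral. In particular they are high-ordered cospectral, and none of them is DHS.
\end{theorem}

\begin{proof}
Take one $\sigma$ in each coset of $\Lambda$ in $\Sigma$. Apply propositions \ref{conn} and \ref{noniso}, theorem \ref{key} and corollary \ref{reduction} ii).
\end{proof}

\subsection{Two consequences}

Let $\mathcal{S}_{a,b}(G)$ be the multiset of the polynomials $Q_{(G-E')-V'}$, where $V'$ runs over the sets of $a$ vertices of $G$ and $E'$ over the sets of $b$ edges of $G$. The case $b=0$ lists the spectra of the induced subgraphs, and the case $a=0$ those of the spanning subgraphs.

\begin{cor}
The graphs of theorem \ref{main} have the same multiset $\mathcal{S}_{a,b}$ for all $a,b\geq0$.
\end{cor}

\begin{proof}
Let $G=(V,E)$ be one of these graphs. Take $t_+=t$, $t_-=0$, and put $x_j=X$ for all $j$. If $V'$ and $E'$ are the sets of vertices and edges of value $0$, then $\Theta_{G,\omega}$ becomes $X^{|V'|}Q_{(G-E')-V'}(X)$. The probability that this equals a given polynomial $Q$ is
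$$\sum_{a,b}n_{a,b}\,s^{|V|-a}(1-s)^a\,t^{|E|-b}(1-t)^b,$$
where $n_{a,b}$ is the multiplicity of $Q/X^a$ in $\mathcal{S}_{a,b}(G)$. The polynomials multiplying the $n_{a,b}$ are linearly independent. So, by theorem \ref{key}, the $n_{a,b}$ are the same for all the graphs.
\end{proof}

\begin{cor}\label{minor}
There is an integer $\kappa_0$ such that, for each $\kappa\geq\kappa_0$, the proportion of DHS graphs among the labelled $K_\kappa$-minor-free graphs of a given order tends to $0$ exponentially fast as the order grows.
\end{cor}

\begin{proof}
Take $c=2$, $h=1$ and $\sigma$ odd, and let $\kappa_0=|V(G_{\mathrm{id}})|+1$. By theorem \ref{appear}, all but an exponentially small proportion of the graphs considered have the form $G_{\mathrm{id}}\cdot H$. Such a graph is high-ordered cospectral with $G_\sigma\cdot H$, by theorem \ref{key} and corollary \ref{reduction}. The graphs $G_{\mathrm{id}}$ and $G_\sigma$ are $2$-connected and non-isomorphic. So $G_{\mathrm{id}}\cdot H$ has one more block isomorphic to $G_{\mathrm{id}}$ than $G_\sigma\cdot H$ has, and these two graphs are not isomorphic.
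\end{proof}

\section{A forest need not be determined by its high-ordered spectrum}\label{sec_forests}

The frame of section \ref{connected} has many cycles, so forests need another argument. We describe an additive invariant which determines the high-ordered spectrum of a forest. We then show that its values on trees are linearly dependent.

\subsection{An additive invariant}

For a forest $F=(V,E)$ and a real number $\lambda$, let
$$M_F(\lambda;t)=\sum_{E'\subseteq E}t^{|E'|}(1-t)^{|E|-|E'|}\operatorname{mult}\big(\lambda,(V,E')\big),$$
where $\operatorname{mult}$ denotes the multiplicity as an adjacency eigenvalue. This is an integer polynomial in $t$ of degree at most $|E|$. It is the expected multiplicity of $\lambda$ when each edge is kept independently with probability $t$, so it is additive over the components of $F$. It vanishes unless $\lambda$ is an eigenvalue of a subtree of $F$.

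\begin{proposition}\label{additive}
Let $F_1,F_2$ be forests with $M_{F_1}(\lambda;t)=M_{F_2}(\lambda;t)$ for all $\lambda$. Then, for all $\ell$ and $j$, they have the same number of closed walks $W$ of length $\ell$ with $e(W)=j$. Moreover they are high-ordered cospectral.
\end{proposition}

\begin{proof}
Taking $t=1$ shows that $F_1$ and $F_2$ are cospectral, so they have the same numbers of vertices and of edges. Computing in two ways the expected number of closed walks of length $\ell$ in the random spanning subgraph of a forest $F$, we get
$$\sum_{W}t^{e(W)}=\sum_\lambda M_F(\lambda;t)\,\lambda^\ell,$$
where $W$ runs over the closed walks of length $\ell$ in $F$. This proves the first assertion. In a forest every closed walk is parity-closed and satisfies $v(W)=e(W)+1$. Hence $P_\ell(F_1;s,t,\mathbf{1})=P_\ell(F_2;s,t,\mathbf{1})$, and corollary \ref{reduction} i) applies.
\end{proof}

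\subsection{A family with many trees and few eigenvalues}

Let $\cR$ consist of the empty tree and of the rooted trees, up to isomorphism, with at most $9$ vertices, maximum degree at most $3$ and a root of degree at most $2$. Let $g=|\cR|$. A subtree of a member of $\cR$ which contains the root is again in $\cR$.

We use an example of Schwenk \cite{Sch}. Let $S$ be the path $v_1\dots v_8$ with one more leaf attached to $v_3$. Let $S'$ and $S''$ be $S$ rooted at $v_2$ and at $v_5$ respectively. We have
$$Q_{S-v_2}=X(X^7-6X^5+10X^3-4X)=(X^5-4X^3+2X)(X^3-2X)=Q_{S-v_5}.$$
The graph $S-v_2$ has an isolated vertex and $S-v_5$ has none, so $S'$ and $S''$ are distinct members of $\cR$. By theorem \ref{bridge}, a copy of $S'$ joined to the rest of a graph by a single edge at its root can be replaced by $S''$ without changing the characteristic polynomial.

Let $m\geq1$ and $L=10m+10$. For $a=(a_1,\dots,a_m)\in\cR^m$, let $T_a$ be the tree obtained from a path $u_1\dots u_{m+10}$, the \emph{spine}, by joining $u_i$ to the root of a copy of $a_i$ whenever $a_i$ is not empty. It has at most $L$ vertices and maximum degree at most $3$.

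\begin{lemma}\label{many}
The trees $T_a$, $a\in\cR^m$, fall into at least $g^m/L$ isomorphism classes.
\end{lemma}

\begin{proof}
The vertices outside the spine are at distance at most $m+8$ from $u_1$, so $u_{m+10}$ is the only vertex at distance $m+9$ from $u_1$. Hence $T_a$ rooted at $u_1$ determines its spine, and then $a$. A tree with at most $L$ vertices can be rooted in at most $L$ ways.
\end{proof}

\begin{lemma}\label{few}
The subtrees of the trees $T_a$, $a\in\cR^m$, have altogether at most $c_0+L^3(g-1)^m$ distinct eigenvalues, where $c_0$ does not depend on $m$.
\end{lemma}

\begin{proof}
A subtree which misses the spine has at most $9$ vertices; these subtrees account for $c_0$. Any other subtree meets the spine in a subpath, for which there are at most $L^2$ choices. It meets the copy of each $a_i$ in a member of $\cR$. Since $S'$ can be replaced by $S''$, these subtrees have at most $L^2(g-1)^m$ distinct characteristic polynomials. Each of these has at most $L$ roots.
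\end{proof}

\begin{theorem}\label{forests}
There are two non-empty high-ordered cospectral forests, of maximum degree at most $3$, such that no component of one is isomorphic to a component of the other.
\end{theorem}

\begin{proof}
By lemma \ref{few}, the coefficients of the polynomials $M_{T_a}(\lambda;t)$ form, for each $a$, an integer vector in a common space of dimension at most $L\big(c_0+L^3(g-1)^m\big)$. For large $m$ this is less than $g^m/L$. By lemma \ref{many} there are therefore pairwise non-isomorphic trees $T$ of the form $T_a$ and integers $c_T$, not all zero, such that
$$\sum_Tc_T\,M_T(\lambda;t)=0\qquad\text{for all }\lambda.$$
Let $F_1$ consist of $c_T$ copies of each $T$ with $c_T>0$, and $F_2$ of $-c_T$ copies of each $T$ with $c_T<0$. By additivity $M_{F_1}=M_{F_2}$. Summing over $\lambda$ shows that the two forests have the same order, so neither is empty. We conclude with proposition \ref{additive}.
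\end{proof}

For a tree $T$, let $w_\ell(T)$ be the number of its covering closed walks of length $\ell$, that is, of those which use every edge \cite{BJ}. Chen, Sun and Bu \cite{CSB} recover the numbers of subtrees with $j\leq5$ edges from the high-ordered spectrum. They use the linear independence of the sequences $(w_\ell(T))_{\ell\geq1}$, where $T$ runs over the trees with $j$ edges. This cannot be continued for all $j$.

\begin{cor}\label{dependent}
For some $j\geq1$, the sequences $(w_\ell(T))_{\ell\geq1}$, where $T$ runs over the non-isomorphic trees with $j$ edges, are linearly dependent.
\end{cor}

\begin{proof}
In the previous proof, let $j$ be the largest number of edges of a tree $T$ with $c_T\neq0$. A closed walk $W$ of $F_1$ or $F_2$ with $e(W)=j$ covers a whole component. So proposition \ref{additive} gives $\sum_{|E(T)|=j}c_T\,w_\ell(T)=0$ for all $\ell$.
\end{proof}

\section{Conclusion}

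The high-ordered spectrum is not a complete invariant of graphs. It remains incomplete for bipartite graphs of any fixed connectivity, even when the Laplacian and signless Laplacian tensors are added, and it is incomplete for forests of maximum degree at most $3$.

Our examples come from counting and are very large; we do not know the least order of a graph which is not DHS. The conjecture of \cite{CSB} that two high-ordered cospectral trees are isomorphic remains open. By theorem \ref{forests} and corollary \ref{dependent}, a proof of it would have to use connectedness, and could not rest only on the linear independence of the numbers of covering closed walks.

\appendix
\section{Appendix: proof of theorem \ref{moments}}\label{annex}

We apply theorem \ref{trace}, and we identify an edge $e$ of $G$ with the corresponding hyperedge. Only the lists $f$ in which each $u_j\alpha_j$ is an ordering of a hyperedge can contribute. For such a list, let $a_{e,u}$ be the number of terms which are orderings of $e$ beginning with $u$. Set
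$$a_e=\sum_{u\in e}a_{e,u},\qquad r_u=\sum_{e\ni u}a_{e,u}.$$
The multidigraph $D_f$ has $a_{e,u}$ arcs from $u$ to each other vertex of $e$, so it depends only on the array $(a_{e,u})$.

\medskip
\emph{The Eulerian arrays.}
A vertex $u$ has outdegree $(k-1)r_u$ and indegree $\sum_{e\ni u}a_e-r_u$. These are equal if and only if
\begin{equation}\label{balance}
kr_u=\sum_{e\ni u}a_e .
\end{equation}
As $k\geq3$, each edge $e=uv$ has a core vertex. Equation (\ref{balance}) at the core vertices $z$ of $e$ says that all the $a_{e,z}$ are equal to one integer $\mu_e$ and that $a_e=k\mu_e$, that is, $a_{e,u}+a_{e,v}=2\mu_e$. In particular $d=k\ell$ with $\ell=\sum_e\mu_e$, which proves the first assertion.

At a vertex $u$ of $G$, equation (\ref{balance}) now reads $r_u=\sum_{e\ni u}\mu_e$, or equivalently
$$\sum_{e=uv}a_{e,u}=\sum_{e=uv}a_{e,v}.$$
Let $D$ be the multidigraph with $a_{e,u}$ arcs from $u$ to $v$ for each edge $e=uv$ of $G$. The last equation says that indegrees and outdegrees agree in $D$. Moreover $D$ is connected if and only if $D_f$ is. Hence the arrays for which $D_f$ is Eulerian correspond bijectively to the Eulerian multidigraphs $D$ with $2\ell$ arcs, all lying on edges of $G$, with an even number of arcs on each edge. These are exactly the multisets of arcs of the parity-closed walks of length $2\ell$.

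Fix such a $D$. Let $\alpha$ be its number of vertices and $\beta$ the number of edges of $G$ which it uses. The outdegree of $u$ in $D$ is $r_u$. The products below are over these $\alpha$ vertices $u$ and these $\beta$ edges $e$.

\medskip
\emph{The lists and the outdegrees.}
The number of lists $f$ with the given array is $((k-1)!)^d\prod_ur_u!/b(D)$. Each of them has
$$\cT_f=((k-1)!)^{-d}\,y_1^{(k-2)\ell}\prod_uy_{\delta(u)}^{r_u}.$$
The product of the outdegrees of $D_f$ is
$$(k-1)^{\alpha+(k-2)\beta}\prod_ur_u\prod_e\mu_e^{k-2}.$$

\medskip
\emph{The spanning trees.}
By the matrix-tree theorem, $\tau(D_f)$ is the minor of the Laplacian matrix of $D_f$ obtained by deleting the row and the column of one vertex of $D$. The block of the core vertices of $e$ is $\mu_e(kI-J)$, of size $k-2$, where $J$ is the all-one matrix. It has the eigenvalue $2\mu_e$ on the all-one vector, and its determinant is $2k^{k-3}\mu_e^{k-2}$.

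Taking the Schur complement of this block subtracts $\frac{k-2}{2}a_{e,u}$ from the entries $(u,u)$ and $(u,v)$, for each of the two ends $u$ of $e=uv$. Once all the core vertices are eliminated, these entries are
$$(k-1)r_u-\frac{k-2}{2}\,r_u=\frac k2\,r_u\qquad\text{and}\qquad-a_{e,u}-\frac{k-2}{2}\,a_{e,u}=-\frac k2\,a_{e,u}.$$
So what remains is $k/2$ times the Laplacian matrix of $D$, and
$$\tau(D_f)=(2k^{k-3})^{\beta}\Big(\frac k2\Big)^{\alpha-1}\tau(D)\prod_e\mu_e^{k-2}.$$

\medskip
\emph{The sum.}
Putting these values into theorem \ref{trace}, we find that $D$ contributes to $S_{k\ell}(\cT)$ the amount
$$(k-1)^\nu\,y_1^{(k-2)\ell}\cdot s_k^{\alpha}\,t_k^{\beta}\prod_uy_{\delta(u)}^{r_u}\cdot\frac{2\ell\,\tau(D)}{b(D)}\prod_u(r_u-1)!\,.$$
By theorem \ref{best}, the last factor is the number of closed walks whose multiset of arcs is that of $D$. The middle factor is the weight of each of these walks in $P_{2\ell}(G;s_k,t_k,y)$. Summing over $D$ completes the proof. \qed

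\end{document}
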